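\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of the rationality of multivariate growth series]
{A short proof of the rationality of the multivariate growth series
for algebraic sets of virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Nakamura's theorem that algebraic sets
of finitely generated virtually abelian groups have rational multivariate growth
series. One induction on the number of unknowns of a linear system replaces the
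commutative algebra and the theory of polyhedral sets used in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$, a finite subset $S \subset G$, which need not generate $G$, and
a weight $\omega\colon S \to \Z_{>0}$. The \textit{length} $|g|$ of $g \in G$ is
the minimum of $\omega(\sigma_1)+\cdots+\omega(\sigma_\ell)$ over all expressions
$g=\sigma_1\cdots\sigma_\ell$ with $\sigma_i \in S$, and is $\infty$ if there is
no such expression. A subset $U \subset G^d$ has the \textit{multivariate growth
series}
\[
\mathbb{S}_{U,S,\omega}({\bf z}) := \sum_{(g_1,\ldots,g_d)\in U}
z_1^{|g_1|}\cdots z_d^{|g_d|} \in \Z[[z_1,\ldots,z_d]],
\]
where $z_i^{\infty}:=0$. For $d=1$ and $U=G$ this is the usual growth series,
which Benson \cite{Ben83} showed to be rational whenever $G$ is finitely
generated and virtually abelian.

The Cayley graph of such a group is a \textit{periodic graph}: a finitely
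generated abelian group acts on it freely with finite quotient. Nakamura,
Sakamoto, Mase and Nakagawa \cite{NSMN21} extended Benson's theorem to all
periodic graphs, settling a conjecture from \cite{GKBS96}. Kopczy\'nski
\cite{Kop22} then deduced the same result from two theorems on semilinear sets,
namely Parikh's theorem \cite{Par66} and the decomposition into disjoint
unambiguous linear sets due to Eilenberg and Sch\"utzenberger \cite{ES69} and
Ito \cite{Ito69}.

Evetts and Levine \cite{EL22} studied \textit{algebraic} sets $U \subset G^d$,
that is, solution sets of finite systems of equations (see Definition
\ref{defi:alg}). For virtually abelian $G$ they showed that
$\mathbb{S}_{U,S,\omega}(t,\ldots,t)$ is rational and that
$\mathbb{S}_{U,S,\omega}({\bf z})$ is holonomic, and they conjectured that the
latter is rational too. Nakamura \cite{Nak24} proved their conjecture. Our aim is
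to give a simpler proof of his theorem.

\begin{thm}[$=$ Theorem \ref{thm:main}]\label{thm:intro}
If $G$ is a finitely generated virtually abelian group and $U \subset G^d$ is
algebraic, then $\mathbb{S}_{U,S,\omega}({\bf z})$ is a rational function for
every finite $S \subset G$ and every $\omega\colon S\to\Z_{>0}$.
\end{thm}

The proof in \cite{Nak24} covers the balls of a periodic graph by finitely
generated modules over commutative monoids. It then uses finite generation
theorems for intersections of monoids and of modules, the Hilbert--Serre theorem,
and the polyhedral description of algebraic sets from \cite{EL22,CE25}.
Kopczy\'nski's argument can also be extended to Theorem \ref{thm:intro}, by
quoting in addition this description and the closure of semilinear sets under
intersection. Both routes rest on structure theorems for the sets being counted.

Our point is that these sets can be counted without determining their structure.
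An intersection of linear sets is in bijection with the set $X$ of solutions of a
linear system that lie in a lower subset of $\N^n$. Either $X$ is contained in
finitely many hyperplanes $x_i=k$, or a translation maps $X$ into itself and what
it misses is contained in finitely many such hyperplanes. Induction on $n$ then
gives rationality (Lemma \ref{lem:key}). We use none of the theorems listed above,
and we do not need Dickson's or Gordan's lemma either.

Several ingredients are borrowed. From \cite{NSMN21,Nak24} we keep the passage to
balls in a periodic graph, the sorting of walks by their support, and
inclusion--exclusion. Describing walks through Euler's theorem is standard in
automata theory (cf.\ \cite{SSMH04}). Lexicographically least representatives, a
device going back to Macaulay, were used to count sumsets by Nathanson and Ruzsa
\cite{NR02} and by Jel\'inek and Klazar \cite{JK08}, in combination with Dickson's
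lemma. The two steps of our induction are modelled on the textbook proofs of that
lemma and of the Hilbert--Serre theorem.

Section \ref{sec:pre} fixes the terminology and contains the counting argument.
Section \ref{sec:graph} treats periodic graphs, and Section \ref{sec:group}
deduces Theorem \ref{thm:intro}.

\section{Preliminaries}\label{sec:pre}

\begin{nota}
We write $\N:=\Z_{\ge 0}$ and ${\bf z}^{\bf a}:=z_1^{a_1}\cdots z_d^{a_d}$.
Vectors are compared coordinatewise by $\le$. A subset $I\subset\N^n$ is a
\textit{lower set} if $x \in \N^n$ and $x\le x'\in I$ imply $x\in I$. For a finite
set $Q$, the standard basis of $\Z^Q$ is denoted by $([q])_{q\in Q}$.
\end{nota}

\subsection{Walks and periodic graphs}

Our graphs are directed, and loops and multiple edges are allowed. An edge $e$ has
a source $s(e)$, a target $t(e)$ and a weight $\omega(e)\in\Z_{>0}$. The weight
$\omega(p)$ of a walk $p$, which may be empty, is the sum of the weights of its
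edges. The least weight of a walk from $x$ to $y$ is denoted by
$\dist(x,y)\in\N\cup\{\infty\}$.

\begin{defi}
A \textit{periodic graph} $(\Gamma,L)$ consists of a graph $\Gamma$ and a finitely
generated abelian group $L$ acting on it by weight-preserving automorphisms,
freely on the vertices, and with finitely many orbits of vertices and of edges.
We write the action additively, and a bar denotes the image in the finite quotient
graph $\Gamma/L$.
\end{defi}

An edge of $\Gamma/L$ leaving $\bar x$ has exactly one preimage leaving $x$. Hence
every walk from $\bar x$ lifts to a walk from $x$, and for each $a\in\N$ only
finitely many $y$ satisfy $\dist(x,y)\le a$.

Consider now a finite graph with vertex set $Q$ and edge set $E$. For a walk $p$,
let $\langle p\rangle\in\N^E$ record how many times $p$ uses each edge. For
$m\in\N^E$, put
\[
\partial m:=\sum_{e\in E} m_e\bigl([t(e)]-[s(e)]\bigr)\in\Z^Q .
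\]
The next lemma is Euler's theorem on trails. We recall its proof.

\begin{lem}\label{lem:euler}
Let $p_0$ be a walk starting at $q_0$. If $m\in\N^E$ has the same support as
$\langle p_0\rangle$ and $\partial m=[q]-[q_0]$ for some $q\in Q$, then
$m=\langle p\rangle$ for some walk $p$ starting at $q_0$.
\end{lem}

\begin{proof}
Take a longest walk $p$ from $q_0$ with $\langle p\rangle\le m$, and put
$m':=m-\langle p\rangle$. If $p$ ends at $q'$, then $\partial m'=[q]-[q']$. So
$q'=q$, for otherwise an edge in the support of $m'$ would leave $q'$ and prolong
$p$. Thus $\partial m'=0$.

Suppose that $m'\ne0$, and let $e$ be the first edge of $p_0$ with $m'_e>0$. The
earlier edges of $p_0$ are used by $p$, so $p$ visits $s(e)$. By the argument just
given, a longest walk $p'$ beginning with $e$ and satisfying
$\langle p'\rangle\le m'$ ends at $s(e)$. Inserting $p'$ into $p$ contradicts the
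choice of $p$.
\end{proof}

\subsection{Counting lattice points}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $I\subset\N^n$ be a lower set, let $\phi$ be a homomorphism from $\Z^n$ to an
abelian group, and let $c$ be an element of that group. Put
\[
X:=\{x\in I\mid \phi(x)=c\}.
\]
If $\delta\colon\N^n\to\N^d$ is an additive map whose restriction to $X$ has
finite fibres, then $F(X):=\sum_{x\in X}{\bf z}^{\delta(x)}$ is a rational
function.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $b\in\N^n$, put
$X_b:=\{x\in X\mid x\not\ge b\}$. Sort the points of $X_b$ by the first index $i$
with $x_i<b_i$ and by the value $k=x_i$. This gives finitely many parts. With
$v:=(b_1,\ldots,b_{i-1},k,0,\ldots,0)$, the part indexed by $(i,k)$ is
\[
v+\{y\in\N^n \mid y_i=0,\ \ v+y\in I,\ \ \phi(y)=c-\phi(v)\}.
\]
The set in braces satisfies the hypotheses of the lemma in $n-1$ variables.
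Therefore $F(X_b)$ is rational for every $b$.

If $X=X_b$ for some $b$, we are done. Otherwise every point of $\N^n$ lies below a
point of $X$. Then $I=\N^n$, and $X$ contains two distinct points $x\le x'$. Put
$b:=x'-x$. Since $\phi(b)=0$ and $I=\N^n$, we have $X\setminus X_b=b+X$, and so
\[
\bigl(1-{\bf z}^{\delta(b)}\bigr)F(X)=F(X_b).
\]
Finally $\delta(b)\neq0$, since otherwise $\delta$ would be constant on the
infinite subset $x+\N b$ of $X$.
\end{proof}

\begin{defi}
Let $A$ be an abelian group. A subset of $\N^d\times A$ is \textit{linear} if it
has the form $c+\N u_1+\cdots+\N u_n$ with $c,u_1,\ldots,u_n\in\N^d\times A$, and
\textit{semilinear} if it is a finite union of linear sets. We write $\deg$ for
the projection to $\N^d$. If $Z\subset\N^d\times A$ has finitely many elements of
each degree, we put $H_Z:=\sum_{\zeta\in Z}{\bf z}^{\deg\zeta}$.
\end{defi}

The next statement is also a consequence of the structure theory in \cite{ES69}.
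Lemma \ref{lem:key} gives it directly.

\begin{prop}\label{prop:count}
Let $Z$ be the intersection of two semilinear subsets of $\N^d\times A$. If $Z$
has finitely many elements of each degree, then $H_Z$ is a rational function.
\end{prop}

\begin{proof}
The set $Z$ is a finite union of intersections of two linear sets. By
inclusion--exclusion, it suffices to treat the case $Z=P_1\cap\cdots\cap P_r$ with
each $P_j$ linear. Write $P_j=c_j+\psi_j(\N^{n_j})$, where
$\psi_j\colon\Z^{n_j}\to\Z^d\times A$ is a homomorphism.

Let $I_j$ be the set of those $x\in\N^{n_j}$ that are lexicographically least
among the points of $\N^{n_j}$ with the same image under $\psi_j$. The
lexicographic order is a well-order, so $x\mapsto c_j+\psi_j(x)$ is a bijection
from $I_j$ to $P_j$. Moreover, $I_j$ is a lower set. Indeed, if $x\le x'$ and
some $y \in \N^{n_j}$ precedes $x$ and has the same image, then $y+(x'-x)$
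precedes $x'$ and has the same image as $x'$.

Hence $Z$ is in bijection with
\[
X:=\{(x_1,\ldots,x_r)\in I_1\times\cdots\times I_r \mid
\psi_j(x_j)-\psi_1(x_1)=c_1-c_j \text{ for all } j\}.
\]
Lemma \ref{lem:key} applies to $X$ with $\delta(x_1,\ldots,x_r):=\deg\psi_1(x_1)$,
and $H_Z={\bf z}^{\deg c_1}F(X)$.
\end{proof}

\section{Rationality for periodic graphs}\label{sec:graph}

In this section, $(\Gamma,L)$ is a periodic graph with vertex set $V$ and a base
vertex $x_0$. Let $Q$ and $E$ be the vertex set and the edge set of $\Gamma/L$,
and put $q_0:=\bar x_0$. Choose a vertex $x_q$ in each orbit $q\in Q$, with
$x_{q_0}=x_0$. Every vertex is uniquely of the form $u+x_q$ with $u\in L$, so we
can define
\[
\iota\colon V\to A:=L\times\Z^Q,\qquad u+x_q\mapsto\bigl(u,\,[q]-[q_0]\bigr).
\]
This map is injective, $\iota(x_0)=0$, and $\iota(u+x)=(u,0)+\iota(x)$ for
$u\in L$ and $x\in V$.

\begin{lem}\label{lem:ball}
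There is a semilinear set $P\subset\N\times A$ such that, for all $a\in\N$ and
$y\in V$,
\[
\dist(x_0,y)\le a\iff (a,\iota(y))\in P.
\]
\end{lem}

\begin{proof}
For an edge $e$ of $\Gamma$, the element
$v(\bar e):=\bigl(\omega(e),\,\iota(t(e))-\iota(s(e))\bigr)$ of $\N\times A$
depends only on $\bar e \in E$. Extend $v$ additively to $\N^E$. Then the
$\Z^Q$-component of $v(m)$ is $\partial m$, and every walk $p$ from $x_0$ to $y$
satisfies
\begin{equation}\label{eq:walk}
v(\langle\bar p\rangle)=\bigl(\omega(p),\iota(y)\bigr).
\end{equation}
For $D\subset E$, consider the linear set
\[
P_D:=\N\,(1,0)+\sum_{f\in D}\Z_{>0}\,v(f).
\]
Let $P$ be the union of the $P_D$ over those $D$ that are the edge set of some
walk in $\Gamma/L$ starting at $q_0$. There are finitely many such $D$.

If $\dist(x_0,y)\le a$, then $(a,\iota(y))\in P$ by \eqref{eq:walk}. Conversely,
suppose that $(a,\iota(y))=(k,0)+v(m)$, where $k\in\N$ and the support of $m$ is
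one of these sets $D$. Comparing $\Z^Q$-components gives
$\partial m=[\bar y]-[q_0]$. By Lemma \ref{lem:euler} and lifting,
$m=\langle\bar p\rangle$ for a walk $p$ in $\Gamma$ starting at $x_0$. By
\eqref{eq:walk} and the injectivity of $\iota$, this walk ends at $y$ and has
weight $a-k\le a$.
\end{proof}

The following theorem contains \cite[Theorem 3.5]{Nak24}.

\begin{thm}\label{thm:graph}
Let $Y\subset V^d$ be a finite union of sets $N_j+{\bf y}_j$, where each $N_j$ is
a finitely generated submonoid of $L^d$ and ${\bf y}_j\in V^d$. Then
\[
\mathbb{S}_{Y,x_0}({\bf z}):=\sum_{(y_1,\ldots,y_d)\in Y}
z_1^{\dist(x_0,y_1)}\cdots z_d^{\dist(x_0,y_d)}
\]
is a rational function.
\end{thm}

\begin{proof}
Identify $(\N\times A)^d$ with $\N^d\times A^d$, and apply $\iota$ to $V^d$
coordinatewise. The set $\N^d\times\iota(Y)$ is semilinear by the assumption on
$Y$. So is $P^d$, because a product of linear sets is linear. By Lemma
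\ref{lem:ball}, their intersection is
\[
Z=\{({\bf a},\iota({\bf y}))\mid {\bf y}\in Y,\ \dist(x_0,y_i)\le a_i
\text{ for all } i\}.
\]
It has finitely many elements of each degree, so $H_Z$ is rational by Proposition
\ref{prop:count}. Summing over ${\bf a}$ for each fixed ${\bf y}$ shows that
$\mathbb{S}_{Y,x_0}({\bf z})=(1-z_1)\cdots(1-z_d)H_Z$.
\end{proof}

\section{Rationality for algebraic sets of virtually abelian groups}
\label{sec:group}

\begin{defi}\label{defi:alg}
An \textit{equation} over a group $G$ is a word $w$ in the elements of $G$ and the
symbols $X_1^{\pm1},\ldots,X_d^{\pm1}$. For ${\bf g}\in G^d$, let
$w({\bf g})\in G$ be its value at $X_i=g_i$. A set $U\subset G^d$ is
\textit{algebraic} if
$U=\{{\bf g}\in G^d\mid w({\bf g})=1\text{ for all }w\in W\}$ for some finite set
$W$ of equations.
\end{defi}

As in \cite{EL22}, we use the fact that equations become linear on the cosets of
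an abelian normal subgroup.

\begin{lem}\label{lem:coset}
Let $L$ be an abelian normal subgroup of finite index in $G$. Then every algebraic
set $U\subset G^d$ is a finite union of right cosets of subgroups of $L^d$.
\end{lem}

\begin{proof}
Let $W$ define $U$, and fix ${\bf g}\in U$. For $w\in W$ and ${\bf u}\in L^d$,
substitute $X_i=u_ig_i$ in $w$ and move the factors $u_i^{\pm1}$ to the left, using
$hu=(huh^{-1})h$. This gives
\[
w({\bf ug})=\phi_w({\bf u})\,w({\bf g})=\phi_w({\bf u}),
\]
where $\phi_w({\bf u})$ is a product of terms $hu_i^{\pm1}h^{-1}$ with $h \in G$
independent of ${\bf u}$. Since $L$ is abelian and normal,
$\phi_w\colon L^d\to L$ is a homomorphism. Thus $U\cap L^d{\bf g}=N{\bf g}$ for
the subgroup $N:=\bigcap_{w\in W}\ker\phi_w$. As $L^d$ has finitely many cosets in
$G^d$, the lemma follows.
\end{proof}

\begin{thm}[{\cite[Theorem 4.4]{Nak24}}]\label{thm:main}
If $G$ is a finitely generated virtually abelian group and $U \subset G^d$ is
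algebraic, then $\mathbb{S}_{U,S,\omega}({\bf z})$ is a rational function for
every finite $S \subset G$ and every $\omega\colon S\to\Z_{>0}$.
\end{thm}

\begin{proof}
Let $L$ be the normal core of an abelian subgroup of finite index. Then $L$ has
finite index and is finitely generated, so every subgroup of $L^d$ is finitely
generated as a monoid. Let $\Gamma$ be the Cayley graph, with vertex set $G$ and
an edge of weight $\omega(\sigma)$ from $g$ to $g\sigma$ for each $g\in G$ and
$\sigma\in S$. Left multiplication makes $(\Gamma,L)$ a periodic graph, and
$\dist(1,g)=|g|$. By Lemma \ref{lem:coset}, Theorem \ref{thm:graph} applies with
$Y=U$ and $x_0=1$.
\end{proof}

\begin{rmk}
The only divisions in the proof occur in Lemma \ref{lem:key}. Hence the
denominators in Theorems \ref{thm:graph} and \ref{thm:main} can be taken to be
products of factors $1-{\bf z}^{\bf a}$ with ${\bf a}\in\N^d\setminus\{0\}$. For
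$d=1$ and $Y=V$, this recovers the eventual quasi-polynomiality of growth
sequences proved in \cite{Ben83} and \cite{NSMN21}.
\end{rmk}

\end{document}
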